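\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}_\Delta}
\newcommand{\G}{\mathcal{G}_\Delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\textsc{Interpolate}}

\title{The exponent of Barvinok's interpolation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interpolation method approximates a partition function in polynomial time inside a zero-free region, but the exponent of its running time grows without bound near the boundary of the region. We study when this is necessary for the independence polynomial.

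If the region is zero-free for all graphs of maximum degree at most $\Delta$, then it is not necessary. At every complex activity in such a region we give a randomized algorithm that achieves relative error $\varepsilon$ on $n$-vertex graphs in time $O(n(n/\varepsilon^2)^{1-c})$, for some $c>0$. The algorithm is a branching process on Weitz's tree, and its analysis uses only univariate zero-freeness.

If the region is zero-free only for the input, which is all that the interpolation method asks for, then a large exponent is necessary. For every Jordan domain we give a reduction from the clique problem showing that, for vertex-weighted graphs of bounded degree, the exponent of the interpolation method is optimal up to a square root, assuming that finding $k$-cliques takes time $N^{\Omega(k)}$.
\end{abstract}

\maketitle

\section{Introduction}
Barvinok's interpolation method~\cite{Bar,PR} and Weitz's algorithm~\cite{Wei} approximate partition functions of bounded degree graphs in polynomial time. For both, the degree of the polynomial depends on the parameters of the model, and it is often very large. For positive weights one can usually turn to a Markov chain and count in roughly quadratic time. For complex weights there is no distribution to sample from, and beyond the range of the cluster expansion no such alternative has been available.

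Recently Bencs and Regts~\cite{BR} showed that the Taylor coefficients needed for interpolation can be computed along Weitz's tree. Here we follow this connection further and ask what it implies for the exponent. As in~\cite{BR}, we use the hard-core model to explain the question.

\subsection{The hard-core model}
The \emph{independence polynomial} of a graph $G=(V,E)$ is
\[
Z(G;\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}.
\]
Let $\G$ be the family of graphs of maximum degree at most $\Delta$. We write $\U$ for the connected component containing $0$ of the interior of the set
\[
\{\lambda\in\C: Z(G;\lambda)\neq0\text{ for all }G\in\G\}.
\]
This is exactly the set of activities that interpolation from $0$ can reach for the whole family $\G$. It contains the open disk of radius $(\Delta-1)^{\Delta-1}/\Delta^\Delta$~\cite{She,SS} and the interval $[0,\lambda_c(\Delta))$, where $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$~\cite{PeR}. Further parts of it are identified in~\cite{BC,BCSV}. Its exact shape is not known.

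We call $\widehat Z$ an \emph{$\varepsilon$-approximation} of $Z$ if $|\widehat Z-Z|\le\varepsilon|Z|$.

\subsubsection*{Barvinok's interpolation method}
Suppose that a partition function has no zeros in a bounded simply connected domain $U$ containing $0$ and the point of interest $z_0$. Let $\psi$ map $U$ conformally onto the unit disk, with $\psi(0)=0$, and put
\begin{equation}\label{eq:green}
g=g_U(z_0)=-\log|\psi(z_0)|.
\end{equation}
This is the Green function of $U$. Expanding $\log Z$ in the variable $\psi$, one needs $O(\log(n/\varepsilon)/g)$ Taylor coefficients. Computing them as in~\cite{PR} or~\cite{BR} gives a running time of $(n/\varepsilon)^{O(\log\Delta/g)}$ for $g\le1$. If $U$ is a disk and $z_0$ has relative distance $\delta$ from its boundary, then $1/g$ is of order $1/\delta$. If $U$ is the $\delta$-neighborhood of $[0,1]$ and $z_0=1$, then $1/g$ is exponential in $1/\delta$.

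\subsubsection*{Earlier work on the exponent}
For $0<\lambda<\lambda_c(\Delta)$, rapid mixing of the Glauber dynamics~\cite{ALO,CLV} gives a randomized algorithm with nearly quadratic running time. Anand, Feng, Freifeld, Guo and Wang~\cite{AFFGW} obtained subquadratic time for small positive $\lambda$; see~\cite{PMS} for recent work on marginal sampling and counting throughout the real uniqueness regime. For complex weights, Monte Carlo methods are known when the cluster expansion converges absolutely, see for example~\cite{SA,FQ}. For the independence polynomial on $\G$ this is the disk mentioned above. On the deterministic side, Yin and Zhang~\cite{YZ} recently removed the dependence of the exponent on $\Delta$ for $0\le\lambda\le(1-\delta)\lambda_c(\Delta)$, while it still depends on $\delta$.

For a general $\lambda\in\U$ we know of no earlier algorithm whose exponent is bounded independently of $\lambda$. Nor do we know of an earlier lower bound on the exponent for instances that satisfy the hypothesis of the interpolation method.

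\subsubsection*{Our algorithm}
We truncate Weitz's tree at a \emph{constant} depth, which gives a rough value for every ratio. The relative errors of these rough values satisfy an exact recursion. We show that this recursion expands into an absolutely convergent sum over finite trees, and that the sum is the expectation of a bounded function of a subcritical branching process. So each ratio has a bounded unbiased estimator that costs constant expected time, although the weights are complex. The idea of expanding relative errors around reference values is also used in~\cite{YZ}, for matchings at small positive activities.

Absolute convergence is the main point. Zero-freeness in the single variable $\lambda$ bounds the \emph{sum} of the influences of the vertices on the root. We need to bound the sum of their \emph{absolute values}. For positive weights, Chen, Liu and Vigoda~\cite{CLV2} derive bounds of this kind from multivariate zero-freeness. We instead use the freedom to delete vertices of the tree in order to align the phases of the influences.

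\subsection{Our contributions}
We measure running time as follows.

\begin{assumption}\label{as:model}
Graphs are given by adjacency lists. An arithmetic operation, a comparison and the generation of a uniform random number in $[0,1]$ each take unit time. The degree bound and the activity are fixed, and the algorithm may use finitely many constants depending on them.
\end{assumption}

\subsection*{Regions that are zero-free for all graphs}
\begin{theorem}\label{thm:alg}
Let $\Delta\ge3$ and $\lambda\in\U$. Under Assumption~\ref{as:model}, there are a constant $c>0$ and a randomized algorithm with the following property. Given an $n$-vertex graph $G\in\G$ and $\varepsilon\in(0,1)$, it outputs an $\varepsilon$-approximation of $Z(G;\lambda)$ with probability at least $3/4$, in expected time
\[
O\bigl(n\,(n/\varepsilon^2)^{1-c}\bigr).
\]
\end{theorem}

The number $c$ and the implicit constant depend on $\lambda$ and $\Delta$, but the running time is always $o(n^2/\varepsilon^2)$. The theorem requires no description of $\U$, so it applies automatically to any zero-free region around $0$ that may be found for $\G$ in the future.

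\subsection*{Regions that are zero-free for the input}
The interpolation method itself needs less than Theorem~\ref{thm:alg}: only the polynomial of the input has to be zero-free. Our second result shows that this difference matters. For vertex weights $\mathbf c=(c_v)_{v\in V}$ write
\[
Z(G;\mathbf cz)=\sum_{I\text{ independent}}z^{|I|}\prod_{v\in I}c_v.
\]
Fix a Jordan domain $U$ containing $0$, and a nonzero point $z_0\in U\cap\mathbb Q(i)$. The problem $\Int(U,z_0)$ is the following.
\begin{quote}
\emph{Input:} an $n$-vertex graph $G$ of maximum degree at most $47$, weights $c_v\in\mathbb Q(i)$ with $O(\log n)$ bits and $|c_v|\le n$, and $\varepsilon\in(0,1)$.

\noindent\emph{Promise:} $Z(G;\mathbf cz)\neq0$ for all $z\in U$.

\noindent\emph{Output:} an $\varepsilon$-approximation of $Z(G;\mathbf cz_0)$.
\end{quote}
The interpolation method solves this problem with exponent $O(1+1/g)$, where $g$ is as in~\eqref{eq:green}.

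\begin{theorem}\label{thm:lower}
Let $k$ be an integer with $2\le k\le g_U(z_0)^{-1/2}$. Suppose that $\Int(U,z_0)$ can be solved in time $O((n/\varepsilon)^C)$, where $C\ge1$. Then one can decide in time $O(N^{6C})$ whether an $N$-vertex graph has a clique of size $k$. This holds for deterministic algorithms and for randomized algorithms with bounded error.
\end{theorem}

So an exponent independent of $U$ and $z_0$ would give a single exponent for $k$-\textsc{Clique} for all $k$. If $k$-\textsc{Clique} requires time $N^{\Omega(k)}$, then for small $g$ the best exponent lies between $\Omega(g^{-1/2})$ and $O(g^{-1})$.\footnote{We state the bound in terms of cliques, and not the Exponential Time Hypothesis, in view of the recent preprint~\cite{ETH}.}

In particular, under this hypothesis the exponential loss for thin domains cannot be avoided. Let $U$ be the $\delta$-neighborhood of $[0,1]$. It lies in the strip $|\operatorname{Im}z|<\delta$, so the Schwarz lemma gives $|\psi(1)|\ge\tanh(\pi/(4\delta))$. Hence $g=O(e^{-\pi/(2\delta)})$, and every algorithm has exponent $\Omega(e^{\pi/(4\delta)})$.

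\begin{remark}
We point out the limits of these results. The algorithm of Theorem~\ref{thm:alg} is randomized, and we do not obtain a deterministic algorithm with a bounded exponent on all of $\U$. Its implicit constant grows quickly near the boundary of $\U$. The proof uses Weitz's tree, so it does not cover the chromatic polynomial or general graph homomorphisms. Finally, the instances in Theorem~\ref{thm:lower} use vertex-dependent weights that are not all positive.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prel} recalls Weitz's tree and the basic consequences of zero-freeness. In Section~\ref{sec:infl} we bound the total influence, and in Section~\ref{sec:alg} we prove Theorem~\ref{thm:alg}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower} and can be read independently.

\section{Preliminaries}\label{sec:prel}
Until the end of Section~\ref{sec:alg} we fix $\Delta\ge3$ and $\lambda\in\U$. We may assume that $\lambda\ne0$. All constants, including those in $O(\cdot)$, depend only on $\lambda$ and $\Delta$.

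A \emph{tree} is a finite rooted tree of maximum degree at most $\Delta$, and it is nonempty unless stated otherwise. We write $T_w$ for the subtree of $T$ rooted at $w$, and $T^{[t]}$ for the tree formed by the vertices of depth at most $t$. The subtrees rooted at the children of the root are denoted by $T_1,\dots,T_d$. If $v$ is the root, put
\[
R_T(z)=\frac{z\,Z(T\setminus N[v];z)}{Z(T-v;z)},\qquad\text{so that}\qquad 1+R_T(z)=\frac{Z(T;z)}{Z(T-v;z)}.
\]
For the empty tree put $R_T=0$. These ratios satisfy
\begin{equation}\label{eq:rec}
R_T(z)=\frac{z}{\prod_{i=1}^d(1+R_{T_i}(z))}.
\end{equation}
We abbreviate $R(T)=R_T(\lambda)$ and $p(T)=R(T)/(1+R(T))$.

Let $G=(V,E)\in\G$ with $V=\{v_1,\dots,v_n\}$, and let $v\in S\subseteq V$. Let $u_1,\dots,u_d$ be the neighbors of $v$ in $S$, in order. \emph{Weitz's tree} $T(S,v)$ consists of a root with the subtrees $T(S\setminus\{v,u_1,\dots,u_{i-1}\},u_i)$ for $i=1,\dots,d$. It has maximum degree at most $\Delta$. By~\cite{Wei}, see also~\cite[Section 3]{BR}, we have $1+R(T(S,v))=Z(G[S];\lambda)/Z(G[S-v];\lambda)$. Consequently
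\begin{equation}\label{eq:tel}
Z(G;\lambda)=\prod_{j=1}^n\Bigl(1+R\bigl(T(\{v_j,\dots,v_n\},v_j)\bigr)\Bigr).
\end{equation}

The next lemma is known in essence. The use of Montel's theorem is from~\cite{dB}, and the passage from zero-freeness to spatial mixing is from~\cite{Reg}. We include the short proof.

\begin{lemma}\label{lem:ssm}
There are $K\ge1$ and $\theta\in(0,1)$ such that the following hold for all trees $T,T'$.
\begin{enumerate}
\item[(i)] Both $|R(T)|$ and $|1+R(T)|$ lie in $[1/K,K]$.
\item[(ii)] If $T^{[t]}=T'^{[t]}$, then $|R(T)-R(T')|\le K\theta^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $R_T$ are holomorphic on $\U$, and they omit $0$ and $-1$ on the connected set $\U\setminus\{0\}$. By Montel's theorem they form a normal family there. By~\eqref{eq:rec} and induction, $|R_T(z)|\le1/2$ for $|z|\le2^{-\Delta-1}$. So no sequence of them tends to $\infty$, and the family is locally bounded on $\U$.

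A locally uniform limit of functions $1+R_T$ equals $1$ at $0$, so by Hurwitz's theorem it has no zeros. Thus $|1+R(T)|$ is bounded away from $0$. By~\eqref{eq:rec} so is $|R(T)|$. This proves (i).

If $T^{[t]}=T'^{[t]}$, then~\eqref{eq:rec} and induction show that $R_T-R_{T'}$ vanishes to order at least $t+2$ at $0$. Choose a simply connected domain containing $0$ and $\lambda$ whose closure is a compact subset of $\U$. Let $\chi$ map the unit disk conformally onto it, with $\chi(0)=0$. The Schwarz lemma applied to $(R_T-R_{T'})\circ\chi$ gives (ii) with $\theta=|\chi^{-1}(\lambda)|$, after increasing $K$.
\end{proof}

\section{Total influence}\label{sec:infl}
Let $u$ be a vertex of a tree $T$, and let $w_0,w_1,\dots,w_t=u$ be the path from the root to $u$. Define the \emph{influence} of $u$ and the \emph{total influence} of $T$ by
\[
a_T(u)=\prod_{i=1}^t|p(T_{w_i})|,\qquad I(T)=\sum_{u\in V(T)}a_T(u).
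\]
The root has influence $1$, so
\begin{equation}\label{eq:Irec}
I(T)=1+\sum_{i=1}^d|p(T_i)|\,I(T_i).
\end{equation}

\begin{proposition}\label{prop:infl}
For every tree $T$ and every $t\ge0$, the vertices of depth $t$ satisfy
\[
\sum_{u\text{ of depth }t}a_T(u)=O(\theta^t).
\]
In particular, there is a constant $K_1$ such that $1\le I(T)\le K_1$ for all trees $T$.
\end{proposition}

\begin{proof}
We will choose a constant $h_0$ below. By Lemma~\ref{lem:ssm}(i) we may assume that $t>h_0$.

Let $L$ be the set of vertices of depth $t$. For $A\subseteq L$, let $T^A$ be the tree formed by $A$ and all vertices of depth less than $t$. Suppose that $w$ has depth $t-h$ with $h\ge1$. Then $T^A_w$ and $T_w$ agree up to depth $h-1$. So by Lemma~\ref{lem:ssm}, uniformly in $A$,
\begin{equation}\label{eq:distort}
\frac{R(T^A_w)}{R(T_w)}=1+O(\theta^h),\qquad\frac{1+R(T^A_w)}{1+R(T_w)}=1+O(\theta^h).
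\end{equation}
Both quotients are also bounded away from $0$ and $\infty$.

We first compute the effect of adding one vertex. Suppose that the ratio at one child changes from $x$ to $x'$, and that as a result the ratio at its parent changes from $y$ to $y'$. By~\eqref{eq:rec},
\[
y'-y=-\frac{y'}{1+x}\,(x'-x).
\]
Let $u\in L\setminus A$, with path $w_0,\dots,w_t=u$. Adding $u$ changes the ratio at $u$ from $0$ to $\lambda$. Hence
\begin{equation}\label{eq:D}
D(A,u):=R(T^{A\cup\{u\}})-R(T^A)=\lambda\prod_{i=0}^{t-1}\frac{-R(T^{A\cup\{u\}}_{w_i})}{1+R(T^A_{w_{i+1}})},
\end{equation}
where $T^A_u$ is empty. The errors in~\eqref{eq:distort} are summable over $h$. Together with Lemma~\ref{lem:ssm}(i), this gives a constant $c_0>0$, independent of $h_0$, such that
\begin{equation}\label{eq:Dlower}
|D(\emptyset,u)|\ge c_0\,a_T(u).
\end{equation}

Next we control the phases. Partition $L$ into \emph{blocks} according to the ancestor at depth $t-h_0$. Each block has at most $\Delta^{h_0}$ elements. Suppose that $A$ does not meet the block of $u$. Then the ratios in~\eqref{eq:D} at vertices of depth at least $t-h_0$ are the same as for $A=\emptyset$. By~\eqref{eq:distort},
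\[
\frac{D(A,u)}{D(\emptyset,u)}=\prod_{h=h_0+1}^{t}\bigl(1+O(\theta^h)\bigr).
\]
We fix $h_0$ so large that this product is always within $1/5$ of $1$.

From every block select a vertex $u$ that maximizes $|D(\emptyset,u)|$. For each selected $u$ there is $\omega\in\{1,i,-1,-i\}$ with $\operatorname{Re}(\omega D(\emptyset,u))\ge|D(\emptyset,u)|/\sqrt2$. So there is a set $B$ of selected vertices, all with the same $\omega$, such that
\[
\sum_{u\in B}|D(\emptyset,u)|\ge\frac1{4\Delta^{h_0}}\sum_{u\in L}|D(\emptyset,u)|.
\]
Add the vertices of $B$ to $T^\emptyset$ one at a time. They lie in distinct blocks. So adding $u$ increases the real part of $\omega$ times the ratio at the root by at least
\[
\Bigl(\frac1{\sqrt2}-\frac15\Bigr)|D(\emptyset,u)|\ge\frac12|D(\emptyset,u)|.
\]
Using~\eqref{eq:Dlower} we obtain
\[
|R(T^B)-R(T^\emptyset)|\ge\frac{c_0}{8\Delta^{h_0}}\sum_{u\in L}a_T(u).
\]
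By Lemma~\ref{lem:ssm}(ii), the left-hand side is at most $K\theta^{t-1}$. This proves the proposition.
\end{proof}

The algorithm only sees truncated trees, so we need to know that the depth of the truncation hardly matters.

\begin{lemma}\label{lem:trunc}
Uniformly over all trees $T$,
\[
\frac{R(T^{[t+1]})}{R(T^{[t]})}=1+O(\theta^t)\qquad\text{and}\qquad I(T^{[t+1]})-I(T^{[t]})=O(\theta^{t/2}).
\]
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:ssm}. For the second, Proposition~\ref{prop:infl} shows that the vertices of depth more than $t/2$ contribute $O(\theta^{t/2})$ to each of the two total influences. For a vertex $u$ of depth at most $t/2$, Lemma~\ref{lem:ssm} shows that the quotient of its influences in the two trees is
\[
\prod_{1\le i\le t/2}\bigl(1+O(\theta^{t-i})\bigr)=1+O(\theta^{t/2}).
\]
Now sum over $u$ and use $I(T^{[t]})\le K_1$.
\end{proof}

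\section{The algorithm}\label{sec:alg}
\subsection{An unbiased estimator for the ratios}
Let $\eta>0$ be a small constant and let $t$ be a large constant, both to be chosen shortly. For a tree $T$ define
\[
x_T=\frac{R(T)}{R(T^{[t]})}-1,\qquad r=\frac{R(T^{[t+1]})}{R(T^{[t]})}-1,\qquad p_i=p(T_i^{[t]})\quad(i=1,\dots,d).
\]
Our aim is to estimate $x_T$. We have $(1+R(T_i))/(1+R(T_i^{[t]}))=1+p_ix_{T_i}$. Applying~\eqref{eq:rec} to $T$ and to $T^{[t+1]}$ therefore gives the exact recursion
\begin{equation}\label{eq:xrec}
1+x_T=(1+r)\prod_{i=1}^d\frac1{1+p_ix_{T_i}}.
\end{equation}

We will expand the right-hand side into geometric series and sample one term. Put
\[
N_T=\eta\,I(T^{[t]}),\qquad q_i=|p_i|\,N_{T_i},\qquad Q=\sum_{i=1}^dq_i.
\]
By~\eqref{eq:Irec}, $Q=\eta\,(I(T^{[t+1]})-1)\le\eta K_1$. For a nonzero vector $m\in\mathbb Z_{\ge0}^d$ let $|m|=\sum_im_i$ and
\[
\pi(m)=\frac{|1+r|}{N_T}\prod_{i=1}^dq_i^{m_i}.
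\]
The sum of $\prod_iq_i^{m_i}$ over $|m|=j$ is at most $Q^j$. So if $\eta K_1\le1/2$, then
\begin{equation}\label{eq:mean}
\sum_{m\ne0}|m|\,\pi(m)\le\frac{|1+r|}{N_T}\cdot\frac Q{(1-Q)^2}\le\frac{|1+r|}{(1-\eta K_1)^2}\cdot\frac{I(T^{[t+1]})-1}{I(T^{[t]})}.
\end{equation}
By Lemma~\ref{lem:trunc} and Proposition~\ref{prop:infl}, as $t\to\infty$ the right-hand side is at most
\[
\frac{1-1/K_1}{(1-\eta K_1)^2}+o(1),
\]
uniformly in $T$. Let $\kappa=1/(2K_1)$. We first fix $\eta\le1/(2K_1)$ and then $t$ so that, for all trees $T$,
\begin{equation}\label{eq:choice}
\sum_{m\ne0}|m|\,\pi(m)\le1-\kappa\qquad\text{and}\qquad|r|\le\kappa\eta.
\end{equation}
Set $\pi(0)=1-\sum_{m\ne0}\pi(m)$. Then $\pi(0)\ge\kappa$, and $\pi$ is a probability distribution. It depends only on $T^{[t+1]}$.

The random variable $X_T$ is produced by the following recursive procedure.
\begin{enumerate}
\item Draw $m$ from $\pi$.
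\item If $m=0$, return $r/\pi(0)$.
\item Otherwise, generate independent copies $X_{i,1},\dots,X_{i,m_i}$ of $X_{T_i}$ for each $i$, and return
\[
\frac{1+r}{\pi(m)}\prod_{i=1}^d\prod_{j=1}^{m_i}(-p_iX_{i,j}).
\]
\end{enumerate}

\begin{lemma}\label{lem:est}
For every tree $T$ we have $|X_T|\le N_T\le1/2$ and $\E X_T=x_T$. The total number $Y$ of calls made by the procedure satisfies $\Pr[Y>y]=O(e^{-c_1y})$ for a constant $c_1>0$.
\end{lemma}

\begin{proof}
We prove the first two statements by induction on the height of $T$. If $m=0$, then $|X_T|\le\eta\le N_T$ by~\eqref{eq:choice}. If $m\ne0$, then
\[
|X_T|\le\frac{|1+r|}{\pi(m)}\prod_{i=1}^d\bigl(|p_i|N_{T_i}\bigr)^{m_i}=N_T.
\]
By induction, $|p_ix_{T_i}|\le q_i\le1/2$. So the following series converges absolutely, and by independence and~\eqref{eq:xrec},
\[
\E X_T=r+(1+r)\sum_{m\ne0}\prod_{i=1}^d(-p_ix_{T_i})^{m_i}=(1+r)\prod_{i=1}^d\frac1{1+p_ix_{T_i}}-1=x_T.
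\]

For the last statement, list the calls in the order in which they start. If $Y>y$, then the numbers $|m|$ drawn in the first $y$ calls sum to at least $y$. Conditionally on the past, each of these numbers has mean at most $1-\kappa$, and it equals $j\ge1$ with probability at most $(2/\eta)2^{-j}$. Hence there are constants $\xi,c_1>0$ such that the conditional expectation of $e^{\xi(|m|-1)}$ is always at most $e^{-c_1}$. Markov's inequality finishes the proof.
\end{proof}

Let us explain how to run the procedure on $T=T(S,v)$ without building the tree. We keep an array that marks the current set $S$. A call changes at most $\Delta$ entries before descending to a child, and it restores them afterwards. The tree $T^{[t+1]}$ has constant size and can be read off from $G$ and the array in constant time. There are only finitely many such trees, so the numbers $r$, $p_i$, $q_i$ and $N_T$ can be looked up in a fixed table.

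To draw $m$, we first draw its support. We then draw the positive entries, which are independent and geometric, by flipping coins with biases $q_i$. The whole procedure thus makes at most $2Y$ random choices, each with at most $2^\Delta$ outcomes, and it takes time $O(Y)$. In particular its expected running time is constant.

\subsection{Reducing the variance}
Averaging independent copies of $X_T$ already gives a running time of $O(n^2/\varepsilon^2)$ in Theorem~\ref{thm:alg}. To go below this, we sum over the short runs exactly and sample only the long ones. This way of reducing the variance is in the spirit of~\cite{AFFGW}.

\begin{lemma}\label{lem:var}
There is a constant $c>0$ such that, given $M\ge2$ and access to $T=T(S,v)$ as above, one can generate in expected time $O(M^{1-c})$ a random variable $\overline X$ with
\[
\E\overline X=x_T\qquad\text{and}\qquad\E|\overline X-x_T|^2\le1/M.
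\]
\end{lemma}

\begin{proof}
Let $s=\lceil\log_2M/(2\Delta)\rceil$. Call a run of the procedure \emph{long} if it makes more than $s$ random choices. Enumerate the $O(\sqrt M)$ possible outcomes of the first $s$ choices. In time $O(s\sqrt M)$ this gives the exact contribution $x'$ of the runs that are not long. It also gives the probability $P$ of a long run, and the list of all beginnings of long runs with their probabilities. By Lemma~\ref{lem:est}, $P=O(M^{-c_2})$ for a constant $c_2>0$. If $P=0$, we return $x'$.

Otherwise, we sample a run conditioned on being long by drawing a beginning from the list and completing it. After $s$ choices only $O(s)$ calls and coin sequences are unfinished, and each needs constant expected time to finish. So one such sample costs expected time $O(s)$.

Let $\overline X$ be $x'$ plus $P$ times the average of $\lceil MP^2\rceil$ independent samples. This estimator is unbiased. Since $|X_T|\le1$, its variance is at most $P^2/\lceil MP^2\rceil\le1/M$. The expected time is $O(s\sqrt M+sM^{1-2c_2})$, which proves the lemma.
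\end{proof}

We now have everything we need for our first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $T^{(1)},\dots,T^{(n)}$ be the trees in~\eqref{eq:tel}, and put $M=8K^4n/\varepsilon^2$. Apply Lemma~\ref{lem:var} independently to each tree $T^{(j)}$ to obtain $\overline X_j$. Output
\[
\widehat Z=\prod_{j=1}^nW_j,\qquad\text{where }W_j=1+R\bigl((T^{(j)})^{[t]}\bigr)(1+\overline X_j).
\]
We have $\E W_j=1+R(T^{(j)})$, and Lemma~\ref{lem:ssm}(i) gives $\E|W_j/\E W_j-1|^2\le K^4/M$. By independence and~\eqref{eq:tel},
\[
\E\Bigl|\frac{\widehat Z}{Z(G;\lambda)}-1\Bigr|^2=\prod_{j=1}^n\E\Bigl|\frac{W_j}{\E W_j}\Bigr|^2-1\le e^{K^4n/M}-1\le\frac{\varepsilon^2}4.
\]
By Markov's inequality, $\widehat Z$ is an $\varepsilon$-approximation with probability at least $3/4$. Passing from one tree to the next changes a single entry of the array. So the expected running time is $O(nM^{1-c})$, as claimed.
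\end{proof}

\section{The lower bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. We construct instances whose polynomial has the form $1+y\,\varphi(z)^s$, where $y$ is proportional to the number of $k$-cliques and $\varphi$ is a polynomial close to the conformal map $\psi$. Such a polynomial has no zeros in $U$ as long as $|y|<1$. The clique count is still visible at $z_0$, because $|\varphi(z_0)|$ is close to $1$.

It is convenient to describe the instances by local rules on edges. For a graph $\Gamma$ and a vertex $x$, let $E_x$ denote the set of edges at $x$.

\begin{lemma}\label{lem:encode}
Let $\Gamma$ be a graph of maximum degree at most $4$. For each vertex $x$, let $f_x:2^{E_x}\to\mathbb Q(i)$ be a function with $f_x(\emptyset)=0$. One can construct a graph $G$ of maximum degree at most $47$ on at most $16|V(\Gamma)|$ vertices, and weights $\mathbf c$, such that
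\begin{equation}\label{eq:holant}
Z(G;\mathbf cz)=\sum_{F\subseteq E(\Gamma)}\ \prod_{x:\,F\cap E_x\ne\emptyset}z\,f_x(F\cap E_x).
\end{equation}
Each weight is a signed sum of at most $16$ values of one of the functions $f_x$.
\end{lemma}

We postpone the proof to the end of the section and first give the construction.

\subsection{The instances}
Let $g=g_U(z_0)$. Since $U$ is a Jordan domain, $\psi$ extends continuously to $\overline U$ by Carath\'eodory's theorem. By Mergelyan's theorem it is a uniform limit of polynomials there. Subtracting the constant term, scaling slightly and rounding the coefficients, we obtain a polynomial $\varphi(z)=\sum_{j=1}^D\varphi_jz^j$ over $\mathbb Q(i)$ with
\begin{equation}\label{eq:phi}
|\varphi|\le1\text{ on }U\qquad\text{and}\qquad|\varphi(z_0)|\ge e^{-2g}.
\end{equation}
We may take $D\ge2$ by allowing zero coefficients. The polynomial $\varphi$ depends only on $U$ and $z_0$.

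Let $H$ be a graph on $N$ vertices. By adding isolated vertices we may assume that $N=2^\ell$ and that $N$ is large. Let $\nu\le N^k$ be the number of ordered $k$-cliques of $H$.

\begin{proposition}\label{prop:inst}
Let $s=k^2(\ell+2)$. For every $w=2^{-j}$ with $1\le j\le k\ell+1$, one can construct in time $O(N^3)$ a graph $G$ of maximum degree at most $47$ on $\Theta(N^2)$ vertices, and bounded weights $\mathbf c$ with $O(\log N)$ bits, such that
\[
Z(G;\mathbf cz)=1+w\,\nu\,\varphi(z)^s.
\]
The implicit constants depend only on $k$ and $\varphi$.
\end{proposition}

\begin{proof}
We first build a graph $\Gamma_0$ of maximum degree $3$. A \emph{selector} is a complete binary tree of depth $\ell$ whose leaves are labeled by the vertices of $H$.
\begin{itemize}
\item Start with a path $x_1,\dots,x_k$, the \emph{spine}. Join each $x_i$ to the root of a selector $A_i$.
\item To the leaf $a$ of $A_i$ attach a path with $k-1$ new vertices, indexed by $j\in\{1,\dots,k\}\setminus\{i\}$. Join the vertex with index $j$ to the root of a selector $B_{i,a,j}$.
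\item For $i\ne j$ and $ab\in E(H)$, join the leaf $b$ of $B_{i,a,j}$ to the leaf $a$ of $B_{j,b,i}$ by a \emph{cross edge}.
\end{itemize}
Without the cross edges $\Gamma_0$ is a tree, so every vertex outside the spine has a parent edge leading towards the spine.

Given $F\subseteq E(\Gamma_0)$, call a vertex \emph{active} if it is incident with an edge of $F$. We say that $F$ is \emph{valid} if the following rules hold.
\begin{itemize}
\item An active non-leaf vertex of a selector uses its parent edge and exactly one edge to a child.
\item A leaf of a selector $B_{i,a,j}$ that has no cross edge is not active.
\item Every other active vertex uses all of its edges.
\end{itemize}

Let $F$ be valid and nonempty. Every active vertex outside the spine uses its parent edge. So some vertex of the spine is active, and then all of them are. It follows that each $A_i$ has exactly one active leaf $a_i$. The selectors $B_{i,a,j}$ that contain an active vertex are exactly those with $a=a_i$, and each of them has exactly one active leaf $b$. This leaf uses its cross edge, so $a_ib\in E(H)$ and $B_{j,b,i}$ contains an active vertex. This forces $b=a_j$. Hence $(a_1,\dots,a_k)$ is an ordered clique, and it determines $F$. Conversely, every ordered clique gives a valid set.

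So there are exactly $\nu$ nonempty valid sets. Each of them has
\[
k(\ell+2)+k(k-1)(\ell+2)=s
\]
active vertices.

We now arrange that each active vertex contributes $\varphi(z)$ in~\eqref{eq:holant}. Obtain $\Gamma$ from $\Gamma_0$ by attaching to every vertex $x$ a path $x=x^{1},x^{2},\dots,x^{D}$. Define the functions $f$ as follows.
\begin{itemize}
\item If $J$ is a nonempty set of edges of $\Gamma_0$ at $x$ allowed by the rules, put $f_x(J)=\varphi_1$ and $f_x(J\cup\{x^1x^2\})=1$.
\item For $2\le j\le D$ put $f_{x^j}(\{x^{j-1}x^j\})=\varphi_j$. For $2\le j<D$ put $f_{x^j}(\{x^{j-1}x^j,x^jx^{j+1}\})=1$.
\end{itemize}
All other values are $0$. Finally, multiply the function at the spine vertex $x_1$ by $w$.

In a nonzero term of~\eqref{eq:holant}, the edges in $\Gamma_0$ form a valid set. The path attached to an inactive vertex is unused. The path attached to an active vertex $x$ is used up to some $x^j$ with $1\le j\le D$, and the vertices $x^1,\dots,x^j$ together contribute $\varphi_jz^j$. Summing over $j$ gives $\varphi(z)$. The right-hand side of~\eqref{eq:holant} therefore equals $1+w\nu\varphi(z)^s$. The graph $\Gamma$ has maximum degree $4$ and $\Theta(N^2)$ vertices, so Lemma~\ref{lem:encode} finishes the proof.
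\end{proof}

\subsection{The reduction}
The instances of Proposition~\ref{prop:inst} need not satisfy the promise if $w\nu$ is large, and we do not know $\nu$. We get around this by increasing $w$ gradually.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $gk^2\le1$, it follows from~\eqref{eq:phi} that
\[
|\varphi(z_0)|^s\ge e^{-2(\ell+2)}\ge N^{-3}/55.
\]
Put $\varepsilon=N^{-3}/5500$.

Suppose that $w\nu\le1/2$. By~\eqref{eq:phi}, the instance of Proposition~\ref{prop:inst} then satisfies $|Z(G;\mathbf cz)-1|\le1/2$ on $U$, so the promise holds. If $\widehat Z$ is an $\varepsilon$-approximation at $z_0$, then $y=(\widehat Z-1)/\varphi(z_0)^s$ satisfies
\[
|y-w\nu|\le\tfrac32\,\varepsilon\cdot55N^3<\tfrac1{50}.
\]

Start with $w=2^{-k\ell-1}$, for which $w\nu\le1/2$, and compute $y$.
\begin{itemize}
\item If $|y|>1/8$, then $\nu>0$ and we stop.
\item If $|y|\le1/8$ and $w=1/2$, then $w\nu<1/4$. So $\nu=0$ and we stop.
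\item If $|y|\le1/8$ and $w<1/2$, then again $w\nu<1/4$. We double $w$, which preserves $w\nu\le1/2$, and repeat.
\end{itemize}
This decides whether $H$ has a $k$-clique with $O(\log N)$ calls, all of which satisfy the promise. Each call has $n/\varepsilon=O(N^5)$. For a randomized algorithm, we repeat each call $O(\log N)$ times and take the majority outcome of the test $|y|>1/8$. The total time is $O(N^{5C}\log^2N)=O(N^{6C})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:encode}}
Assign each edge of $\Gamma$ to one of its endpoints. For $J\subseteq E_x$, let $f'_x(J)$ be $f_x(J)$ multiplied by $-1$ for every edge of $J$ that is assigned to $x$.

The vertices of $G$ are the pairs $(x,S)$ with $x\in V(\Gamma)$ and $S\subseteq E_x$. Distinct vertices $(x,S)$ and $(y,S')$ are adjacent if $x=y$, or if $xy$ is an edge of $\Gamma$ that lies in $S\cap S'$. Every degree is at most $15+4\cdot8=47$. Define
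\[
c_{(x,S)}=\sum_{S\subseteq J\subseteq E_x}(-1)^{|J\setminus S|}f'_x(J).
\]
By M\"obius inversion, $\sum_{S\supseteq J}c_{(x,S)}=f'_x(J)$ for every $J\subseteq E_x$.

An independent set of $G$ chooses for each $x$ either nothing or a single pair $(x,S_x)$. Put $S_x=\emptyset$ in the first case. Such a choice is independent exactly when
\[
\prod_{xy\in E(\Gamma)}\bigl(1-\mathbf 1[xy\in S_x]\,\mathbf 1[xy\in S_y]\bigr)=\sum_{F\subseteq E(\Gamma)}(-1)^{|F|}\prod_x\mathbf 1[F\cap E_x\subseteq S_x]
\]
equals $1$, and otherwise this expression is $0$. Summing over the choices separately for each $x$, we obtain
\[
Z(G;\mathbf cz)=\sum_{F\subseteq E(\Gamma)}(-1)^{|F|}\prod_x\Bigl(\mathbf 1[F\cap E_x=\emptyset]+z\,f'_x(F\cap E_x)\Bigr).
\]
We have $f'_x(\emptyset)=0$, and the signs in the functions $f'_x$ multiply to $(-1)^{|F|}$. This gives~\eqref{eq:holant}.\qed

\end{document}
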